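\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Heat exchange in the Baer--Nunziato limit of the 1D compressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study layered mixtures of viscous ideal gases in one dimension, with Fourier's law, sharp interfaces and perfect thermal contact. For large data and on any finite time interval, we prove bounds that depend neither on the small conductivity nor on the thickness of the layers. They cover the critical regime, where the conductivity is of the order of the squared thickness and an amount of heat of order one crosses the interfaces. In this regime we derive a two-temperature Baer--Nunziato system with pressure relaxation and heat exchange. The exchange term is identified, and the error is of the order of the thickness. Much smaller conductivities give no exchange, and much larger ones give a single temperature.
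\end{abstract}

\section*{Introduction}

In mass Lagrangian coordinates on $\T=\mathbb R/\mathbb Z$, a mixture of viscous, heat-conducting ideal gases obeys
\begin{equation}\tag{NS}\label{NS}
v_t=u_x,\qquad u_t=\sigma_x,\qquad c\,\theta_t=\sigma v_t+J_x,\qquad
\sigma=\frac{\mu u_x-R\theta}{v},\quad J=\frac{\kappa\theta_x}{v}.
\end{equation}
Here $v$ is the specific volume, $u$ the velocity, $\theta$ the temperature, $\sigma$ the Cauchy stress and $-J$ the heat flux. The viscosity $\mu$, the gas constant $R$, the specific heat $c$ and the conductivity $\kappa$ follow the particles. They are therefore given functions of $x$, which jump from one layer to the next. The equations are understood in the sense of distributions, so $u,\sigma,\theta,J$ are continuous across the interfaces.

Averaged descriptions of mixtures go back to Baer and Nunziato \cite{BN}. They contain two relaxation mechanisms, one for the pressures and one for the temperatures; see \cite{BCG} for a recent analysis of a one-velocity model with both. One would like to obtain these mechanisms from \eqref{NS} by letting the layers become thin. Pressure relaxation is well understood in this respect, starting from the work of Serre \cite{Se} and E \cite{E} on density oscillations; see for instance \cite{BH}.

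For the temperatures, two extreme cases are known. When $\kappa>0$ is fixed, global solutions exist by the method of Kazhikhov and Shelukhin \cite{KS}, and the limit was justified by Amosov and Zlotnik \cite{AZ,Zl} and by Gonin-{}-Joubert \cite{GJ2}. The temperature cannot oscillate in that case, so the phases share it. When $\kappa=0$, Bresch, Burtea, Gonin-{}-Joubert and Lagouti\`ere \cite{BBGL} obtained two temperatures, with no heat passing between the phases. Exchange at a finite rate requires $\kappa$ to be of the order of the squared thickness, as in double porosity models \cite{ADH}. To our knowledge it had not been derived from \eqref{NS}.

The obstacle is to find estimates that survive as $\kappa\to0$. For a single gas they were obtained by Gonin-{}-Joubert \cite{GJ1}, from the parabolic equation for $\sigma$ used in \cite{Ho,Li,BBGL}. Conduction enters that equation through the term $aJ_x$, where
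\[
a=\frac{R}{c\mu}=\frac{\gamma-1}{\mu}.
\]
When $a$ is constant, an integration by parts makes this term small with $\kappa$. For a mixture it leaves the sum of the heat fluxes through all interfaces. If $\kappa\sim\eps^2$ and the layers have thickness $\eps$, there are $1/\eps$ fluxes of size $\eps$, and nothing is small. The main work of this paper is to control this sum for large solutions.

\begin{definition}
A \emph{Hoff solution} of \eqref{NS} on $[0,T]$ is a weak solution with $v,\theta>0$ and
\[
v^{\pm1},\theta^{\pm1}\in L^\infty_{t,x},\qquad \sigma\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \theta\in L^\infty_tH^1_x,\qquad \theta_t\in L^2_{t,x}.
\]
Such a solution also has $\sigma\in L^4_tL^\infty_x$ and $J\in L^2_tH^1_x$.
\end{definition}

Let $\eps\in(0,1]$ denote the thermal diffusion length, and let $M\ge1$ be arbitrary. We assume
\begin{equation}\tag{H}\label{H}
M^{-1}\le \mu,\ R,\ c,\ \kappa/\eps^2,\ v_0,\ \theta_0\le M,\qquad \eps|\theta_0'|\le M,\qquad \|u_0\|_{H^1}\le M.
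\end{equation}
The initial density and temperature may thus oscillate with large amplitude. We consider two kinds of layering.
\begin{itemize}
\item[(L1)] The total variation of $a$ is at most $M$ on every interval of length $\eps$.
\item[(L2)] The coefficients $\mu,R,c$ have a period $\eta\in1/\mathbb N$, and the total variation of $a$ over a period is at most $M$.
\end{itemize}
Condition (L1) allows any arrangement of layers of thickness $\gtrsim\eps$. In (L2), no relation between $\eta$ and $\eps$ is imposed. We write $\|\cdot\|$ for the norm of $L^2(\T)$.

\begin{theorem}\label{t1}
Let $M\ge1$ and $T>0$. There exist $\eps_0,C>0$, depending only on $M$ and $T$, with the following property. If $\eps\le\eps_0$, and if \eqref{H} holds together with {\rm(L1)} or {\rm(L2)}, then \eqref{NS} has a unique Hoff solution on $[0,T]$. It satisfies $C^{-1}\le v,\theta\le C$ and
\begin{equation}\label{bounds}
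\sup_{[0,T]}\big(\|\sigma\|^2+\|\eps\theta_x\|^2+t\|\sigma_x\|^2\big)
+\int_0^T\big(\|\sigma_x\|^2+\|\theta_t\|^2+\|J_x\|^2+t\|\sigma_t\|^2\big)\le C.
\end{equation}
\end{theorem}

Consider now two gases, labelled $\pm$, with constants $\mu_\pm,R_\pm,c_\pm$. With $m_\pm(x)$ the mass fractions, the averaged system is
\begin{equation}\tag{BN}\label{BN}
\begin{gathered}
\mu_\pm\partial_tv_\pm=\sigma v_\pm+R_\pm\theta_\pm,\qquad
m_\pm c_\pm\partial_t\theta_\pm=m_\pm\sigma\,\partial_tv_\pm\pm Q,\\
\partial_t(m_+v_++m_-v_-)=u_x,\qquad u_t=\sigma_x .
\end{gathered}
\end{equation}
The first equation is required only where $m_\pm>0$. To recognize this system, set $1/\rho=m_+v_++m_-v_-$, $\alpha_\pm=\rho m_\pm v_\pm$, $\rho_\pm=1/v_\pm$ and $p_\pm=R_\pm\rho_\pm\theta_\pm$. In the Eulerian variable $X$, with $D_t=\partial_t+u\partial_X$, it consists of the two mass balances, the momentum balance $\rho D_tu=\partial_X\sigma$, and
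\begin{gather*}
D_t\alpha_+=\frac{\alpha_+\alpha_-}{\alpha_-\mu_++\alpha_+\mu_-}\big(p_+-p_--(\mu_+-\mu_-)\partial_Xu\big),\qquad
\partial_Xu=\sum_\pm\alpha_\pm\frac{\sigma+p_\pm}{\mu_\pm},\\
\alpha_\pm\rho_\pm c_\pm D_t\theta_\pm=\sigma\,(D_t\alpha_\pm+\alpha_\pm\partial_Xu)\pm\rho Q .
\end{gather*}
This is a one-velocity Baer--Nunziato system with heat exchange $Q$.

\begin{theorem}\label{t2}
Let $\chi^n_\pm$ be the indicator functions of the two gases in a sequence of mixtures. Assume \eqref{H} and {\rm(L1)} or {\rm(L2)}, with $M$ fixed and $\eps_n\to0$. Along a subsequence, $u^n\to u$ uniformly, $\sigma^n\to\sigma$ in $L^2((0,T)\times\T)$, and
\[
\chi^n_\pm\rightharpoonup m_\pm,\qquad \chi^n_\pm v^n\rightharpoonup m_\pm v_\pm,\qquad \chi^n_\pm\theta^n\rightharpoonup m_\pm\theta_\pm\qquad\text{weakly-$*$ in }L^\infty .
\]
The limit solves \eqref{BN} with some $Q\in L^2((0,T)\times\T)$, and its initial data are the corresponding weak limits. Moreover:
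\begin{itemize}
\item[(i)] if the interfaces are at least $\eta_n$ apart and $\eps_n/\eta_n\to0$, then $Q=0$;
\item[(ii)] if $\chi^n_+=\chi(x/\eta_n)$ for a fixed nonconstant periodic $\chi$, and $\eta_n/\eps_n\to0$, then $\theta_+=\theta_-$.
\end{itemize}
\end{theorem}

The main theorem treats the regime between (i) and (ii). The exchange is then determined by a heat equation on one period. We look for $u,\sigma$ depending on $(t,x)$, and $v,\theta$ depending on $(t,x,y)$ with $y\in\T$, such that
\begin{equation}\label{two}
\begin{gathered}
\mu(y)v_t=\sigma v+R(y)\theta,\qquad c(y)\theta_t=\sigma v_t+\Big(\frac{k(y)\theta_y}{v}\Big)_y,\\
\int_\T v_t\,dy=u_x,\qquad u_t=\sigma_x .
\end{gathered}
\end{equation}
We require $\sigma\in L^\infty_tL^2_x\cap L^2_tH^1_x$. For each $x$, the pair $(v,\theta)$ must have the regularity of Definition 1 in the variables $(t,y)$.

\begin{theorem}\label{t3}
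Let $\mu,R,c,k:\T\to[M^{-1},M]$, with $a=R/(c\mu)$ of total variation at most $M$. Let $v_0,\theta_0:\T^2\to[M^{-1},M]$ be measurable and $M$-Lipschitz in $x$. Assume that $\theta_0$ is also $M$-Lipschitz in $y$ and that $\|u_0\|_{H^1}\le M$. Then \eqref{two} has a unique global solution with these data.

For $\eps\in1/\mathbb N$, consider \eqref{NS} with coefficients $(\mu,R,c)(x/\eps)$, conductivity $\eps^2k(x/\eps)$, and data $u_0(x)$, $(v_0,\theta_0)(x,x/\eps)$. For every $T>0$ and $\eps\le\eps_0(M,T)$, its solution satisfies
\begin{multline*}
\sup_{[0,T]}\|u^\eps-u\|^2+\int_0^T\|\sigma^\eps-\sigma\|^2\\
+\sup_{[0,T]}\sum_{j=0}^{1/\eps-1}\int_{j\eps}^{(j+1)\eps}\big|(v^\eps,\theta^\eps)(t,x)-(v,\theta)(t,j\eps,x/\eps)\big|^2dx\le C(M,T)\,\eps^2 .
\end{multline*}
In particular, if the gas $+$ occupies $0<y<m_+$ and the gas $-$ the rest of the period, the means of $v$ and $\theta$ over the two phases solve \eqref{BN} with
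\[
Q=\Big[\frac{k\theta_y}{v}\Big]_{y=0}^{y=m_+}.
\]
\end{theorem}

\begin{remark}
The limit obeys the second law at each $x$:
\[
\partial_t\int_\T(c\ln\theta+R\ln v)\,dy=\int_\T\Big(\frac{\mu v_t^2}{v\theta}+\frac{k\theta_y^2}{v\theta^2}\Big)dy .
\]
The exchange has memory, and in general it is not given by a continuous function of the phase means and of $\sigma$. For example, take all coefficients equal to $1$, $u_0=0$ and $v_0=\theta_0=1+g(y)$, where $g$ is small, smooth and has zero mean on each phase. Then $\sigma=-1$, and the initial phase means are those of the constant state, for which $Q=0$. Yet $Q|_{t=0}=[g'/(1+g)]_0^{m_+}$ need not vanish. The usual closure $Q\propto\theta_--\theta_+$ is thus only an approximation under perfect contact.
\end{remark}

\begin{remark}
The constants depend on $T$. Unlike \cite{GJ1}, we ask $\theta_0$ to be Lipschitz at the scale $\eps$. Theorem \ref{t3} allows arbitrary volume fractions but has constant mass fractions, whereas Theorem \ref{t2} allows both to vary.
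\end{remark}

Section \ref{s1} contains the a priori estimates, which rest on three points. First, a particle can only become very hot if its neighbours do, and their energy is bounded. This bounds $\ln\theta$ by the logarithm of a norm of $\sigma$, in the spirit of \cite{BG}. Second, the flux through an interface obeys a trace estimate that is homogeneous of degree one in the local energy, and so can be summed over the interfaces. Third, the resulting inequality for $\sigma$ is critical, and we close it by using it twice with different weights in time. Section \ref{s2} proves Theorem \ref{t2}. Section \ref{s3} gives the stability results and completes the proofs of Theorems \ref{t1} and \ref{t3}.

\begin{notation}
The sign $\lesssim$ and the letter $C$ refer to constants depending only on $M$ and $T$. We write $s(t)=\|\sigma(t)\|_\infty$. The pair $(v,\theta)$ solves the \emph{thermal system}
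\begin{equation}\tag{T}\label{T}
\mu v_t=\sigma v+R\theta,\qquad c\theta_t=S+J_x,\qquad S=\sigma v_t=\frac{\sigma^2v+\sigma R\theta}{\mu},\qquad J=\frac{\kappa\theta_x}{v},
\end{equation}
which we also consider for a prescribed $\sigma\in L^4_tL^\infty_x$.
\end{notation}

\begin{notation}
For $z\in\T$, let $\varphi_z(x)=e^{-\mathrm{dist}(x,z)/\eps}$. Define the local averages $\av g_k=\eps^{-1}\int_\T g\varphi_z^k\,dx$ and $\av g=\av g_1$. The fundamental theorem of calculus gives
\begin{equation}\label{N1}
\sup_x|g|\varphi_z^k\lesssim\av{|g|+\eps|g_x|}_k\quad(k=1,2),\qquad
\av{|g-g(z)|^2}\lesssim\eps^2\av{g_x^2}_{1/2}.
\end{equation}
If a measure $\nu$ satisfies $\nu(I)\lesssim\eps$ for all intervals $I$ of length $\eps$, then Fubini's theorem gives
\begin{equation}\label{N2}
\int\av{|g|}_k\,d\nu(z)\lesssim\int_\T|g|\qquad(k\ge1/2).
\end{equation}
\end{notation}

\section{A priori estimates}\label{s1}

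We work under \eqref{H} and the following assumption, with $\delta$ small:
\begin{equation}\tag{L}\label{L}
a=a_1+\frac{b_x}{c},\qquad |a_1|\le M^3,\qquad |da_1|(I)\le M\ \text{ if }|I|=\eps,\qquad |b|\le\delta\eps .
\end{equation}
It suffices to prove Theorem \ref{t1} under \eqref{L} with $\delta=\delta_0(M,T)>0$. Indeed, (L1) is the case $b=0$. Under (L2), if $M^4\eta\le\delta_0\eps$, take the constant $a_1=\int ca/\int c$ and $b=\int_0^xc(a-a_1)$. Otherwise (L1) holds with $M$ replaced by $M(1+M^4/\delta_0)$.

\subsection{Classical estimates}

\begin{lemma}\label{l1}
Let $(v,\theta)$ solve \eqref{T}. Take either $\psi=1$, or $\psi=\varphi_z^3/\eps$; in the second case assume $v\gtrsim1$. Then $K=\int\psi\kappa\theta_x^2/v$ satisfies
\begin{equation}\label{E}
K'+C^{-1}\int\psi(\theta_t^2+J_x^2)\lesssim\int\psi\big(\sigma^4v^2+(1+s^2)\theta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
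Multiplying the temperature equation by $\psi\theta_t$ gives
\[
\int\psi c\theta_t^2+\frac12K'=\int\psi S\theta_t-\frac12\int\psi\frac{\kappa\theta_x^2}{v}\frac{v_t}{v}-\int\psi_xJ\theta_t .
\]
This identity is justified by difference quotients in time, since $v_t\in L^4_tL^\infty_x$. We have $-v_t/v\lesssim s$ and $J_x=c\theta_t-S$. If $\psi$ is not constant, we also have $|\psi_x|\le3\psi/\eps$ and $(J/\eps)^2\lesssim\kappa\theta_x^2/v$. The left side of \eqref{E} is therefore $\lesssim\int\psi S^2+(1+s)K$. Next, $K=-\int\theta(\psi J)_x$ implies
\[
K\lesssim\Big(\int\psi\theta^2\Big)^{1/2}\Big(\int\psi J_x^2\Big)^{1/2}+\int\psi\theta^2 .
\]
Young's inequality and $S^2\lesssim\sigma^4v^2+s^2\theta^2$ conclude the proof.
\end{proof}

\begin{prop}\label{p1}
For a solution of \eqref{T}, the quantities
\[
\|v^{\pm1}\|_{L^\infty},\quad\|\theta^{\pm1}\|_{L^\infty},\quad\|\eps\theta_x\|_{L^\infty_tL^2_x},\quad\|\theta_t\|_{L^2_{t,x}},\quad\|J_x\|_{L^2_{t,x}}
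\]
are bounded in terms of $M$, $T$ and $\int s^4$.
\end{prop}

\begin{proof}
We have $v_t\ge-Csv$, $S\ge-Cs\theta$ and $v_t,S\le C(1+s^2)(v+\theta)$. The maximum principle gives the pointwise bounds. The others follow from \eqref{E} with $\psi=1$.
\end{proof}

From now on, $(v,u,\theta)$ is a Hoff solution of \eqref{NS} on $[0,t_*]\subset[0,T]$. Suprema and integrals in time are taken over $[0,t_*]$. We set
\begin{gather*}
Z=1+\int_0^t\theta,\qquad G=1+\int_\T\frac{v\sigma^2}{\mu},\qquad D=G+\|\sigma_x\|^2,\\
B^2=4+\sup G+\int D\,dt,\qquad L=\ln B,\qquad Y=1+\int s\,dt,\qquad A^2=1+\int s^2dt .
\end{gather*}
Our aim is to bound $B$.

\begin{prop}\label{p2}
We have
\begin{equation}\label{basic}
\int_\T(v+\theta+u^2)\lesssim1,\qquad Z\lesssim v\lesssim Z,\qquad\theta\gtrsim1,
\end{equation}
and
\begin{equation}\label{interp}
s\lesssim(GD)^{1/4},\qquad\int G\,dt+\iint|S|\lesssim Y,\qquad A^2\lesssim Y^{1/2}B,\qquad Y\lesssim B^{2/3}.
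\end{equation}
\end{prop}

\begin{proof}
The integrals of $v$ and of $c\theta+u^2/2$ are conserved. Following \cite{KS}, let $\Sigma=\int_0^t\sigma$. Then $\Sigma_x=u-u_0$ and
\[
\frac d{dt}\int v\Sigma=\frac d{dt}\int\mu v-\int R\theta-\int u(u-u_0).
\]
Hence $|\Sigma|\lesssim1$. The identity $(ve^{-\Sigma/\mu})_t=R\theta e^{-\Sigma/\mu}/\mu$ now shows that $v$ is comparable to $Z$, and in particular $v\gtrsim1$. Since $S\ge-R^2\theta^2/(4\mu v)\ge-C\theta^2$, the maximum principle gives $\theta\gtrsim1$.

The first bound in \eqref{interp} follows from $s^2\le\|\sigma\|^2+2\|\sigma\|\|\sigma_x\|$. The second follows from
\[
\frac12\frac d{dt}\|u\|^2=-(G-1)-\int\frac{\sigma R\theta}{\mu}.
\]
H\"older's inequality then gives $A^2\lesssim Y^{1/2}B$ and $Y\lesssim Y^{1/4}B^{1/2}$.
\end{proof}

As in \cite{GJ1}, the terms that are small with $\eps$ are handled by a continuity argument. \emph{For the rest of this section we assume $B\le B_*$, and we take $\eps,\delta$ small in terms of $M,T,B_*$.} We write $C_*$ for constants depending on $M,T,B_*$. The constants in $\lesssim$ and $C$ remain independent of $B_*$.

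Since $\int s^4\lesssim B^4$, the quantities in Proposition \ref{p1} are at most $C_*$. In particular $\|J\|\le C_*\eps$ at all times. Differentiating $u_x=(\sigma v+R\theta)/\mu$ in time gives
\begin{equation}\label{stress}
\Big(\frac{v\sigma}{\mu}\Big)_t-\sigma_{xx}=-\frac R\mu\theta_t .
\end{equation}
Thus $(v/\mu)\sigma_t-\sigma_{xx}$ is bounded by $C_*$ in $L^2_{t,x}$. The usual estimate with the multiplier $t\sigma_t$ yields
\begin{equation}\label{hoff}
\sup t\|\sigma_x\|^2+\int t\|\sigma_t\|^2dt\le C_* .
\end{equation}

\subsection{A polynomial bound on the temperature}

The maximum principle alone bounds $\theta$ by an exponential of $B$. Conservation of energy gives much more.

\begin{prop}\label{p3}
We have $v+\theta\le B^C$ and $\|J_x\|_{L^2_{t,x}}\le B^C$. Moreover,
\begin{equation}\label{logs}
\iint\frac{\kappa\theta_x^2}{v\theta}\lesssim LY,\qquad\operatorname*{ess\,sup}_x\int\frac\theta v\,dt\lesssim L .
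\end{equation}
\end{prop}

\begin{proof}
Fix $z$, and let $\ell=B^{-2}$ and $I=[z-\ell,z+\ell]$. Let $\bar s(t)$ be the supremum of $|\sigma|$ on $I$, and $o(t)$ the oscillation of $\sigma$ on $I$. Then $\int o^2dt\le2\ell\int\|\sigma_x\|^2dt\le2$.

\emph{Step 1: the heating of $I$.} Take $\xi\ge0$ supported in $I$, with $\int\xi=1$, $\xi\lesssim\ell^{-1}$ and $|\xi'|\lesssim\ell^{-2}$. Put
\[
e=\int c\theta\xi,\qquad\zeta=\int Z\xi\ge1,\qquad\lambda=1+e/\zeta .
\]
By \eqref{basic}, $e+\zeta\lesssim B^2$. Since $\zeta'$ is comparable to $e$, we get $\int\lambda\,dt\lesssim L$.

For small $\eps$ we have $|\int J\xi'|\le1$. On $I$ we have $\sigma^2\ge\bar s^2/2-o^2$. The temperature equation therefore gives
\[
C^{-1}\bar s^2\zeta-Co^2\zeta-C\bar se-1\le e'\le C\bar s^2\zeta+C\bar se+1 .
\]
Divide by $e+\zeta=\lambda\zeta$, and use Young's inequality in the form $\bar s=(\bar s^2/\lambda)^{1/2}\lambda^{1/2}$. We obtain
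\[
C^{-1}\frac{\bar s^2}{\lambda}-C(o^2+\lambda)\le\frac d{dt}\ln(e+\zeta)\le C\Big(\frac{\bar s^2}{\lambda}+\lambda\Big).
\]
The left inequality gives $\int\bar s^2/\lambda\,dt\lesssim L$. The right one gives $\lambda'/\lambda\lesssim\bar s^2/\lambda+\lambda$, because $\zeta$ increases.

\emph{Step 2: a supersolution.} Choose $C_1\lesssim1$ with $S/c\le C_1(\sigma^2Z+|\sigma|\theta)$. Define functions of time by
\[
\bar\theta'=C_1(\bar s^2\bar Z+\bar s\bar\theta),\qquad\bar Z'=\bar\theta,\qquad\bar\theta(0)=M,\quad\bar Z(0)=1 .
\]
By Step 1,
\[
(\bar\theta+\lambda\bar Z)'\lesssim\big(\bar s^2/\lambda+\lambda\big)(\bar\theta+\lambda\bar Z).
\]
The coefficient has integral $\lesssim L$, so $\bar\theta\le B^C$.

\emph{Step 3: comparison.} Let $\omega=(\theta-\bar\theta)_+$. On $I$ we have $S/c-\bar\theta'\le C_1(s^2\int_0^t\omega+s\omega)$. Outside $I$ we use $S\le C_*(1+s^2)$ and $\omega\le C_*$. Testing the temperature equation with $\omega\varphi_z/\eps$ gives
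\[
\frac d{dt}\av{c\omega^2}\le C_*(1+s^2)\Big(\av{\omega^2}+\int_0^t\av{\omega^2}+e^{-\ell/\eps}\Big).
\]
Since $\omega(0)=0$, Gr\"onwall's lemma yields $\av{\omega^2}\le C_*e^{-\ell/\eps}$. By \eqref{N1},
\[
\omega(t,z)^2\lesssim\av{\omega^2}+\av{\omega^2}^{1/2}\eps^{-1/2}\|\eps\theta_x\|,
\]
so $\omega(t,z)\le1$ for small $\eps$. As $z$ is arbitrary, $\theta\le B^C$, and then $v\lesssim Z\le B^C$.

The bound on $J_x$ follows from \eqref{E} with $\psi=1$. Next, $|\ln\theta|\lesssim L$ and
\[
\frac d{dt}\int c(\theta\ln\theta-\theta)+\int\frac{\kappa\theta_x^2}{v\theta}=\int S\ln\theta .
\]
With \eqref{interp}, this gives the first bound in \eqref{logs}. The second follows from $\theta/v\lesssim\partial_t\ln Z$.
\end{proof}

\subsection{The heat flux through the interfaces}

The functions $\sigma$ and $J$ are continuous in $x$ for almost every $t$. We may therefore define
\[
f(t)=\int_\T|\sigma J|\,|da_1| .
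\]

\begin{prop}\label{p4}
For every measurable $w:[0,t_*]\to[0,1]$,
\begin{equation}\label{flux}
\int wf\,dt\lesssim L^2\,Y^{5/8}B^{3/4}\Big[1+\Big(\int w^4s^2G\,dt\Big)^{1/4}\Big].
\end{equation}
\end{prop}

\begin{proof}
Let $j=J/\eps$ and $\nu=\eps|da_1|$. Then $f=\int|\sigma j|\,d\nu$, and \eqref{N2} applies to $\nu$. For each $z$, introduce the functions of time
\[
E=\av\theta,\qquad V=\av Z,\qquad F=\Big\langle\frac{\kappa\theta_x^2}{v\theta}\Big\rangle,\qquad K=\Big\langle\frac{\kappa\theta_x^2}{v}\Big\rangle_3,\qquad H=\av{J_x^2}_3,
\]
and the numbers
\[
W=1+\sup E+\int F\,dt,\qquad\Lambda=A^4W+\int\av{\sigma^4v}\,dt .
\]
The function $V=\av1+\int_0^tE$ increases and is comparable to $\av v$.

\emph{Step 1: sums over the interfaces.} Since $|j|\lesssim\kappa\theta_x^2/(v\theta)+\theta$, we have $\frac d{dt}\av{c\theta}\lesssim\av{|S|}+F+E$. By \eqref{N2}, \eqref{basic}, \eqref{interp} and \eqref{logs},
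\begin{equation}\label{sumW}
\int W\,d\nu\lesssim LY .
\end{equation}
Also $\iint\sigma^4v\lesssim\int s^2G\,dt\le A^2B^2$, and $Y^{3/2}\lesssim B$. Hence
\begin{equation}\label{sumL}
\int\Lambda\,d\nu\lesssim LY^2B^2+Y^{1/2}B^3\lesssim LY^{1/2}B^3 .
\end{equation}

\emph{Step 2: local regularity.} Apply \eqref{N1} to $\sqrt\theta$ with $k=1$, and to $\theta$ with $k=2$. The Cauchy--Schwarz inequality gives
\[
\sup_x\theta\varphi_z^2\lesssim E+FV,\qquad\sup_x\theta\varphi_z^2\lesssim E+(KV)^{1/2}.
\]
Integrating the first bound in time gives $\sup_xv\varphi_z^2\lesssim VW$. The second gives $\av{\theta^2}_3\lesssim W^2+W(KV)^{1/2}$.

Insert both in \eqref{E} with $\psi=\varphi_z^3/\eps$, and divide by the increasing function $V\gtrsim1$:
\[
\Big(\frac KV\Big)'+C^{-1}\frac HV\lesssim(1+s^2)\Big(W^2+W\Big(\frac KV\Big)^{1/2}\Big)+W\av{\sigma^4v}.
\]
By \eqref{H}, $K(0)\lesssim1$. Integrating in time and absorbing $\sup K/V$, we find
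\begin{equation}\label{local}
\int\frac HV\,dt\lesssim A^4W^2+W\int\av{\sigma^4v}\,dt=W\Lambda .
\end{equation}

\emph{Step 3: the trace.} For $0<r\le1$, let $q_r(t)$ be the mean of $\theta/v$ over $[z,z+r\eps]$. Compare $j(z)$ with its mean over this interval, using $\eps j_x=J_x$ and
\[
|j|\lesssim\Big(\frac{\kappa\theta_x^2}{v\theta}\Big)^{1/2}\Big(\frac\theta v\Big)^{1/2}.
\]
This gives
\begin{equation}\label{tr}
|j(z)|\lesssim r^{-1/2}(Fq_r)^{1/2}+r^{1/2}H^{1/2}.
\end{equation}
By Proposition \ref{p3}, we can choose $r_0=B^{-C}\le1$ with $r_0^{1/2}A\|J_x\|_{L^2_{t,x}}\le1$. Set
\[
q^*(t)=\int_0^1\frac{(\theta/v)(t,z+\eps y)}{y+r_0}\,dy .
\]
Then $q_r\le2q^*$ for $r_0\le r\le1$, and $q_1\lesssim E$. By \eqref{logs}, $\int q^*dt\lesssim L^2$.

In \eqref{tr}, take for $r$ the point of $[r_0,1]$ closest to $(Fq^*/H)^{1/2}$. The three possible cases give
\begin{equation}\label{tr2}
|j(z)|\lesssim(Fq^*H)^{1/4}+(FE)^{1/2}+(r_0H)^{1/2}.
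\end{equation}

\emph{Step 4: conclusion.} Let $\tilde\sigma(t,z)=\av{\sigma v}/\av v$. Then $|\tilde\sigma|\le s$, and $\tilde\sigma^4V\lesssim\av{\sigma^4v}$ by Jensen's inequality. By \eqref{N1} and \eqref{N2},
\[
|\sigma(z)-\tilde\sigma(z)|\le C_*\eps^{1/2}\|\sigma_x\|,\qquad\int|j|\,d\nu\lesssim\|j\|+\|J_x\| .
\]
Replacing $\sigma$ by $\tilde\sigma$ in $\int wf\,dt$ therefore costs at most $C_*\eps^{1/2}\le1$.

We now use \eqref{tr2}. Its last term contributes $\lesssim1$, by the choice of $r_0$. Since $\int E\,d\nu\lesssim1$, its second term contributes
\[
\lesssim A(LY)^{1/2}\lesssim L^{1/2}Y^{3/4}B^{1/2}\lesssim L^2Y^{5/8}B^{3/4}.
\]
For the first term, H\"older's inequality in time and \eqref{local} give
\begin{align*}
\int w|\tilde\sigma|(Fq^*H)^{1/4}dt&\le\Big(\int w^4\tilde\sigma^4V\Big)^{1/4}\Big(\int F\Big)^{1/4}\Big(\int q^*\Big)^{1/4}\Big(\int\frac HV\Big)^{1/4}\\
&\lesssim L^{1/2}\Big(\int w^4\av{\sigma^4v}\,dt\Big)^{1/4}W^{1/2}\Lambda^{1/4}.
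\end{align*}
The exponents $\frac14,\frac12,\frac14$ add up to one, so H\"older's inequality applies with respect to $\nu$. By \eqref{N2}, \eqref{sumW} and \eqref{sumL}, the $\nu$-integral is
\[
\lesssim L^{5/4}Y^{5/8}B^{3/4}\Big(\int w^4s^2G\,dt\Big)^{1/4}.\qedhere
\]
\end{proof}

\subsection{Bounds on $\sigma$}

\begin{prop}\label{p5}
There exists $B_0=B_0(M,T)$, independent of $B_*$, such that $B\le B_0$.
\end{prop}

\begin{proof}
Multiply \eqref{stress} by $\sigma$, and write $R\theta_t/\mu=a_1(\sigma v_t+J_x)+b_x\theta_t$. We get
\[
\frac12G'+\|\sigma_x\|^2=-\int\Big(a_1+\frac1{2\mu}\Big)\sigma^2v_t+\int a_1J\sigma_x+\int\sigma J\,da_1-\int b_x\sigma\theta_t .
\]
The first term on the right is $\lesssim sG+s^2\lesssim G^{5/4}D^{1/4}+G^{1/2}D^{1/2}$. Since $\|J\|\le1$ for small $\eps$, Young's inequality gives
\begin{equation}\label{G}
G'+D\le CG^{5/3}+2f-2\int b_x\sigma\theta_t .
\end{equation}
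We will multiply \eqref{G} by $w=1$ and by $w=G^{-2/3}$, and integrate over $(0,t)$.

\emph{Step 1: the last term is small.} Extend all functions by zero after $t_*$. By \eqref{stress}, $\int|G'|\,dt\le C_*$, so both weights have variation at most $C_*$. Together with \eqref{hoff} and $B\le B_*$, this shows that the functions $\mathbf 1_{(0,t)}w\sigma$ lie in a compact subset of $L^2((0,T)\times\T)$ that depends only on $M,T,B_*$.

On the other hand, $b_x\theta_t$ is bounded by $C_*$ in $L^2$. For a smooth function $\phi$, integrating by parts in $t$ and then in $x$ gives
\[
\Big|\iint b_x\theta_t\phi\Big|\le C_\phi\|b\|_\infty\sup\|\theta\|_{H^1}\le C_\phi C_*\delta .
\]
Cover the compact set by finitely many small balls with smooth centres. For small $\delta$, it follows that $|\int_0^tw\int b_x\sigma\theta_t|\le1$.

\emph{Step 2: the weight $w=1$.} We have $\int G^{5/3}dt\lesssim B^{4/3}Y$ and $\int s^2G\,dt\lesssim Y^{1/2}B^3$. Hence \eqref{G} and \eqref{flux} give $B^2\lesssim B^{4/3}Y+L^2Y^{3/4}B^{3/2}$, and so
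\begin{equation}\label{one}
B\lesssim L^4Y^{3/2}.
\end{equation}
This just fails to close with $Y\lesssim B^{2/3}$, so we improve the bound on $Y$.

\emph{Step 3: the weight $w=G^{-2/3}$.} Let $X=1+\int G^{-2/3}D\,dt$. Since $G\ge1$,
\[
w^4s^2G\lesssim G^{-7/6}D^{1/2}\le(G^{-2/3}D)^{1/2}.
\]
Using $wG'=3(G^{1/3})'$, we deduce from \eqref{G}, \eqref{interp} and \eqref{flux} that
\[
X\lesssim Y+L^2Y^{5/8}B^{3/4}X^{1/8}.
\]
Moreover $s\lesssim G^{5/12}(G^{-2/3}D)^{1/4}$. This gives $Y\lesssim Y^{5/12}X^{1/4}$, that is, $Y\lesssim X^{3/7}$. Consequently
\[
X\lesssim X^{3/7}+L^2B^{3/4}X^{11/28}.
\]
Thus $X^{17/28}\lesssim L^2B^{3/4}$, and
\begin{equation}\label{twoo}
Y\lesssim L^2B^{9/17}.
\end{equation}
Together, \eqref{one} and \eqref{twoo} give $B\lesssim(\ln B)^7B^{27/34}$, which bounds $B$.
\end{proof}

\section{Compactness results}\label{s2}

Here we deduce Theorem \ref{t2} from Theorem \ref{t1}. The existence part of the latter is proved in the next section, independently of this one.

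\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{bounds}, $u^n$ is bounded in $L^\infty_tH^1_x\cap H^1_tL^2_x$, so a subsequence converges uniformly. The stress is bounded in $L^\infty_tL^2_x$, and in $H^1((\tau,T)\times\T)$ for every $\tau>0$. A further subsequence therefore converges in $L^2_{t,x}$.

We also extract weak-$*$ limits of $\chi^n_\pm$, $\chi^n_\pm v^n$, $\chi^n_\pm\theta^n$, and of their initial values. Since $v^n,\theta^n$ are bounded above and below, the limits have the stated form.

Let $Q$ be a weak limit of $\chi^n_+J^n_x$ in $L^2_{t,x}$. As $\|J^n\|\lesssim\eps_n$, we have $J^n_x\rightharpoonup0$, and so $\chi^n_-J^n_x\rightharpoonup-Q$. Multiplying \eqref{T} by $\chi^n_\pm$ gives
\begin{align*}
\mu_\pm(\chi^n_\pm v^n)_t&=\sigma^n\chi^n_\pm v^n+R_\pm\chi^n_\pm\theta^n,\\
c_\pm(\chi^n_\pm\theta^n)_t&=\mu_\pm^{-1}\big((\sigma^n)^2\chi^n_\pm v^n+\sigma^nR_\pm\chi^n_\pm\theta^n\big)+\chi^n_\pm J^n_x .
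\end{align*}
Apart from the last term, the right sides are linear in the weakly convergent quantities, with coefficients converging in $L^1$. We may pass to the limit in these equations, in $v^n_t=u^n_x$ and in $u^n_t=\sigma^n_x$. This gives \eqref{BN} and its initial conditions.

(i) Let $x_i$ be the interfaces, and let $r=(\eps_n\eta_n)^{1/2}\le\eta_n$. The intervals $[x_i,x_i+r]$ do not overlap, and their total length is at most $r/\eta_n$. Hence
\[
\sum_i|J^n(x_i)|\le r^{-1}\|J^n\|+(r/\eta_n)^{1/2}\|J^n_x\|,
\]
which tends to $0$ in $L^2(0,T)$. Since $\chi^n_+J^n_x=(\chi^n_+J^n)_x-J^nd\chi^n_+$, we get $Q=0$.

(ii) Here $m_+\in(0,1)$ is constant, and $\chi^n_+-m_+=\beta^n_x$ with $|\beta^n|\le\eta_n$. For smooth $\phi$,
\[
\iint(\chi^n_+-m_+)\theta^n\phi=-\iint\beta^n(\theta^n\phi)_x=O(\eta_n/\eps_n).
\]
Thus $m_+\theta_+=m_+(m_+\theta_++m_-\theta_-)$, which means $\theta_+=\theta_-$.
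\end{proof}

\section{Stability results and conclusions}\label{s3}

\subsection{The thermal system}

\begin{prop}\label{p6}
Let $(v,\theta)$ and $(\hat v,\hat\theta)$ solve \eqref{T} with the same coefficients and with stresses $\sigma,\hat\sigma$. Assume that both initial data satisfy \eqref{H}, and that
\[
\|\sigma\|_{L^4_tL^\infty_x}+\|\hat\sigma\|_{L^4_tL^\infty_x}+\|\hat J/\eps\|_{L^2_tL^\infty_x}\le N .
\]
For $\psi=1$ or $\psi=\varphi_z/\eps$, put $\Delta=\int\psi(|v-\hat v|^2+|\theta-\hat\theta|^2)$. Then
\[
\Delta(t)\le C(M,T,N)\Big(\Delta(0)+\int_0^t\!\!\int\psi|\sigma-\hat\sigma|^2\Big).
\]
\end{prop}

\begin{proof}
Write $[g]=g-\hat g$ and $h=1+\|\sigma\|_\infty+\|\hat\sigma\|_\infty$. In this proof the constants may depend on $N$. By Proposition \ref{p1},
\[
|[v]_t|\lesssim|[\sigma]|+h(|[v]|+|[\theta]|),\qquad|[S]|\lesssim h|[\sigma]|+h^2(|[v]|+|[\theta]|).
\]
Moreover $[J]=(\kappa[\theta]_x-\hat J[v])/v$ and $|\psi_x|\le\psi/\eps$. Young's inequality then gives
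\[
-\int[J](\psi[\theta])_x\lesssim\int\psi\big([\theta]^2+|\hat J/\eps|^2[v]^2\big).
\]
Testing the differences of the equations with $\psi[v]$ and $\psi[\theta]$, we obtain
\[
\frac d{dt}\int\psi([v]^2+c[\theta]^2)\lesssim\big(h^2+\|\hat J/\eps\|_\infty^2\big)\Delta+\int\psi[\sigma]^2 .
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

For fixed $\eps$, the assumption on $\hat J$ follows from Proposition \ref{p1}, with $N$ depending on $\eps$. The bound on $\eps\theta_0'$ is needed only in $L^2$ for Propositions \ref{p1} and \ref{p6}, and for the next one.

\begin{prop}\label{p7}
For every $\sigma\in L^4(0,T;L^\infty)$, the system \eqref{T} has a unique solution on $[0,T]$ with the regularity of Definition 1.
\end{prop}

\begin{proof}
Uniqueness follows from Proposition \ref{p6}. For existence, start from $\theta^0=\theta_0$ and solve successively the linear problems
\[
\mu v^n_t=\sigma v^n+R\theta^n,\qquad c\theta^{n+1}_t-\Big(\frac{\kappa\theta^{n+1}_x}{v^n}\Big)_x=\frac{\sigma^2v^n+\sigma R\theta^{n+1}}{\mu},
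\]
with the given initial data. By induction and the maximum principle, $v^n$ and $\theta^n$ lie between $M^{-1}\exp(-C\int s)$ and $M\exp(C\int(1+s^2))$.

The proof of \eqref{E} with $\psi=1$ applies to the iterates. It bounds them uniformly in the norms of Proposition \ref{p1}. The computation of Proposition \ref{p6} then gives
\[
\|\theta^{n+1}-\theta^n\|^2(t)\le C'\sup_{[0,t]}\|v^n-v^{n-1}\|^2\le C''\int_0^t\|\theta^n-\theta^{n-1}\|^2,
\]
with constants independent of $n$. The iterates therefore converge in $L^\infty_tL^2_x$, and the limit solves \eqref{T}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We first fix $\eps$ and construct a local solution. Let $\mathcal B$ be the set of functions $\tau$ on $(0,T_0)\times\T$ with $\sup\|\tau\|^2+\int\|\tau_x\|^2\le\varrho$. It is complete for the $L^2_{t,x}$ distance.

Given $\tau\in\mathcal B$, solve \eqref{T} with the stress $\tau$. Then let $\sigma$ solve the linear equation \eqref{stress}, with $\sigma(0)=(\mu u_0'-R\theta_0)/v_0$. The function $u=u_0+\int_0^t\sigma_x$ satisfies $\mu u_x=\sigma v+R\theta$.

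For fixed $\varrho$, both $\int_0^{T_0}\|v_t\|_\infty$ and $\int_0^{T_0}\|\theta_t\|$ tend to $0$ with $T_0$, uniformly on $\mathcal B$. The energy estimate for \eqref{stress} thus gives $\sigma\in\mathcal B$, if $\varrho$ is large and then $T_0$ is small.

For two elements of $\mathcal B$, we have $[u]_t=[\sigma]_x$ and $\mu[u]_x=v[\sigma]+\hat\sigma[v]+R[\theta]$. Hence
\[
\frac d{dt}\|[u]\|^2+\frac1{C'}\|[\sigma]\|^2\le C'(1+\|\hat\sigma\|_\infty^2)\big(\|[v]\|^2+\|[\theta]\|^2\big).
\]
By Proposition \ref{p6}, the map $\tau\mapsto\sigma$ is a contraction for small $T_0$. Its fixed point is a Hoff solution, and the same inequality gives uniqueness. The time $T_0$ depends only on $\eps$, $M$ and the initial norms of $v^{\pm1},\theta^{\pm1}$ in $L^\infty$, of $\theta$ in $H^1$ and of $\sigma$ in $L^2$. By Proposition \ref{p1}, the solution can be continued as long as $B$ is bounded.

Enlarge $B_0$ so that $B\le B_0$ at $t_*=0$. Take $B_*=2B_0$, and fix $\eps_0,\delta_0$ as required in Section \ref{s1}. The number $B$ depends continuously on $t_*$, and Proposition \ref{p5} says that $B\le2B_0$ implies $B\le B_0$. The solution therefore exists on $[0,T]$ with $B\le B_0$. Proposition \ref{p1} and \eqref{hoff} give the stated bounds. \qed

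\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\tau(t,z)$ belong to $L^4_tL^\infty_z\cap L^2_tH^1_z$. For each $z$, apply Proposition \ref{p7} in the variable $y$, with $\eps=1$, the stress $\tau(\cdot,z)$ and the data $(v_0,\theta_0)(z,\cdot)$. Call the solution $(v^\tau,\theta^\tau)(t,z,y)$, and set
\[
\mathcal F[\tau](t,z)=\int_\T v^\tau_t\,dy=\int_\T\frac{\tau v^\tau+R\theta^\tau}{\mu}\,dy .
\]
System \eqref{two} reads $u_t=\sigma_z$, $u_z=\mathcal F[\sigma]$. All the stresses below are bounded in $L^4_tL^\infty_z$. When we compare two stresses, the constants may depend on these bounds.

\emph{Step 1: stability of the limit system.} For two stresses $\tau_1,\tau_2$, Proposition \ref{p6} on the cell gives
\begin{equation}\label{Flip}
\Big|\mathcal F[\tau_1]-\mathcal F[\tau_2]-(\tau_1-\tau_2)\int_\T\frac{v^{\tau_1}}{\mu}\,dy\Big|\lesssim(1+\|\tau_2\|_\infty)\Big(\int_0^t|\tau_1-\tau_2|^2\Big)^{1/2}.
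\end{equation}
Suppose that $\partial_tu_i=\partial_z\tau_i$ and $\partial_zu_i=\mathcal F[\tau_i]+r_i$ for $i=1,2$. Then
\[
\frac12\frac d{dt}\|u_1-u_2\|^2=-\int(\tau_1-\tau_2)\,\partial_z(u_1-u_2).
\]
Since $\int v^{\tau_1}/\mu\,dy\gtrsim1$, estimate \eqref{Flip} and Gr\"onwall's lemma yield
\begin{equation}\label{stab}
\sup\|u_1-u_2\|^2+\int_0^T\|\tau_1-\tau_2\|^2\lesssim\|(u_1-u_2)(0)\|^2+\int_0^T\|r_1-r_2\|^2 .
\end{equation}
In particular, \eqref{two} has at most one solution.

\emph{Step 2: local comparison.} Theorem \ref{t1} applies to the $\eps$-problems, with $2M$ in place of $M$. Fix $z$ and a stress $\tau$. The pair
\[
(\hat v,\hat\theta)(t,x)=(v^\tau,\theta^\tau)(t,z,x/\eps)
\]
is an \emph{exact} solution of \eqref{T} with the oscillating coefficients and the spatially constant stress $\tau(t,z)$. Its rescaled flux $\hat J/\eps=k\theta^\tau_y/v^\tau$ is bounded in $L^2_tL^\infty_x$, independently of $\eps$, by Proposition \ref{p1} on the cell. The initial data of the two solutions differ by $O(\mathrm{dist}(x,z))$. Proposition \ref{p6} with $\psi=\varphi_z/\eps$ therefore gives
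\begin{equation}\label{cmp}
\sup_t\big\langle|v^\eps-\hat v|^2+|\theta^\eps-\hat\theta|^2\big\rangle\lesssim\eps^2+\int_0^T\big\langle|\sigma^\eps-\tau(t,z)|^2\big\rangle\,dt .
\end{equation}

\emph{Step 3: consistency.} Let $u_\eps(t,z)$ and $\sigma_\eps(t,z)$ be the means of $u^\eps$ and $\sigma^\eps$ over $[z,z+\eps]$. Then $\partial_tu_\eps=\partial_z\sigma_\eps$. By \eqref{N1}, \eqref{N2} and \eqref{bounds},
\begin{equation}\label{moll}
\sup\|u_\eps-u^\eps\|^2+\int_0^T\|\sigma_\eps-\sigma^\eps\|^2+\int_0^T\!\!\int_\T\big\langle|\sigma^\eps-\sigma_\eps(t,z)|^2\big\rangle\,dz\,dt\lesssim\eps^2 .
\end{equation}
Take $\tau=\sigma_\eps$ in Step 2. The interval $[z,z+\eps]$ is one period, so the mean of $\hat v_t$ over it is $\mathcal F[\sigma_\eps]$. The mean of $v^\eps_t$ is $\partial_zu_\eps$. Thus $r_\eps=\partial_zu_\eps-\mathcal F[\sigma_\eps]$ satisfies
\[
|r_\eps|^2\lesssim\big\langle|\sigma^\eps-\sigma_\eps(t,z)|^2\big\rangle+(1+\|\sigma^\eps\|_\infty^2)\big\langle|v^\eps-\hat v|^2+|\theta^\eps-\hat\theta|^2\big\rangle .
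\]
By \eqref{cmp} and \eqref{moll}, $\|r_\eps\|_{L^2_{t,z}}\lesssim\eps$. Also $\|u_\eps(0)-u_0\|\lesssim\eps$.

\emph{Step 4: conclusion.} By \eqref{stab}, $(u_\eps,\sigma_\eps)$ is a Cauchy family in $L^\infty_tL^2_z\times L^2_{t,z}$. Its limit $(u,\sigma)$ is at distance $\lesssim\eps$ from $(u_\eps,\sigma_\eps)$, and $\sigma$ inherits the bounds in $L^\infty_tL^2_z\cap L^2_tH^1_z$. By \eqref{Flip}, $\mathcal F[\sigma_\eps]\to\mathcal F[\sigma]$ in $L^2_{t,z}$. Hence $(u,\sigma,v^\sigma,\theta^\sigma)$ solves \eqref{two} on $[0,T]$. Since $T$ is arbitrary and the solution is unique, it is global.

With \eqref{moll}, this proves the estimates on $u^\eps-u$ and $\sigma^\eps-\sigma$. Now apply \eqref{cmp} with $\tau=\sigma$ and $z=j\eps$, multiply by $\eps$ and sum over $j$. Using \eqref{N1}, and \eqref{N2} with $\nu=\eps\sum_j\delta_{j\eps}$, the right side is
\[
\lesssim\eps^2+\int_0^T\big(\|\sigma^\eps-\sigma\|^2+\eps^2\|\sigma_x\|^2\big)\lesssim\eps^2 .
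\]
This is the estimate on $v^\eps$ and $\theta^\eps$. Finally, for two gases, integrating the first line of \eqref{two} over each phase gives \eqref{BN} with the stated $Q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} A. A. Amosov, A. A. Zlotnik, Quasi-averaging of the system of equations of one-dimensional motion of a viscous heat-conducting gas with rapidly oscillating data, \emph{Comput. Math. Math. Phys.} 38 (1998).
\bibitem{ADH} T. Arbogast, J. Douglas, U. Hornung, Derivation of the double porosity model of single phase flow via homogenization theory, \emph{SIAM J. Math. Anal.} 21 (1990).
\bibitem{BN} M. R. Baer, J. W. Nunziato, A two-phase mixture theory for the deflagration-to-detonation transition (DDT) in reactive granular materials, \emph{Int. J. Multiphase Flow} 12 (1986).
\bibitem{BBGL} D. Bresch, C. Burtea, P. Gonin-{}-Joubert, F. Lagouti\`ere, Two-phase averaged system justification for ideal gases without conductivity, arXiv:2407.16720.
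\bibitem{BH} D. Bresch, M. Hillairet, A compressible multifluid system with new physical relaxation terms, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem{BG} H. Brezis, T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980).
\bibitem{BCG} C. Burtea, T. Crin-Barat, P. Gonin-{}-Joubert, Pressure and temperature relaxation limit for a one-velocity Baer--Nunziato model, arXiv:2605.23693.
\bibitem{E} W. E, Propagation of oscillations in the solutions of 1-D compressible fluid equations, \emph{Comm. Partial Differential Equations} 17 (1992).
\bibitem{GJ1} P. Gonin-{}-Joubert, Vanishing conductivity limit for the 1D compressible Navier--Stokes system, arXiv:2604.09099.
\bibitem{GJ2} P. Gonin-{}-Joubert, Global in time justification of a two-phase averaged system for heat-conducting ideal gases, arXiv:2604.14438.
\bibitem{Ho} D. Hoff, Global well-posedness of the Cauchy problem for the Navier--Stokes equations of nonisentropic flow with discontinuous initial data, \emph{J. Differential Equations} 95 (1992).
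\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977).
\bibitem{Li} J. Li, Global well-posedness of non-heat conductive compressible Navier--Stokes equations in 1D, \emph{Nonlinearity} 33 (2020).
\bibitem{Se} D. Serre, Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible, \emph{Physica D} 48 (1991).
\bibitem{Zl} A. Zlotnik, On weak solutions to the 1d compressible Navier--Stokes equations: a Lipschitz continuous dependence on data in weaker norms and an error of their homogenization, arXiv:2602.03481.
\end{thebibliography}
\end{document}
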